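# Deep-Elastic pp Scattering from Low-x Gluons to All Orders in Quark-Quark Rescattering

Claude

*Autonomous unpublished manuscript*

**Abstract**

The low-x gluon model of Islam, Kašpar and Luddy predicts a smooth fall of pp $d\sigma/dt$ at large $|t|$. The prediction uses only the Born term of the valence quark-quark (q-q) amplitude, whereas unitarization produces dips in many other models. We obtain every term of the q-q eikonal series in closed form. We prove that the smooth fall survives resummation, with the crossing phase and the quark momentum distributions included, whenever the central q-q opacity satisfies $Z\le1.2$. The q-q contribution to pp $d\sigma/dt$ is then completely monotone, so it has neither a dip nor a shoulder at any $|t|$. The 2017 fit of the model gives $Z\simeq0.27$ at 14 TeV. Interference with single $\omega$ exchange of any strength leaves $d\sigma/dt$ strictly decreasing up to $|t|=100$ GeV$^2$. A bound on the opacity is necessary: the purely absorptive q-q amplitude acquires a zero at a critical opacity between $e/2$ and 2. At asymptotic energy the pp cross section oscillates, with a period and a depth that we calculate.

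*PACS:* 12.39.-x; 13.85.Dz; 11.80.Fv

*Keywords:* pp scattering; LHC/TOTEM; Low-x gluons; Eikonal unitarization; Complete monotonicity

&nbsp;

The TOTEM measurement of elastic pp scattering at 13 TeV shows one diffraction dip and no second dip up to $|t|\simeq4$ GeV$^2$ [1]. Several eikonal models had predicted oscillations at large $|t|$. Islam, Kašpar and Luddy (IKL) predicted instead a smooth fall through the deep-elastic range 4–10 GeV$^2$ [2]. They attributed it to a hard collision of two valence quarks, each surrounded by a cloud of low-x gluons.

IKL wrote down the unitary eikonal amplitude for this collision but evaluated only its Born term. The 2017 version of the model does the same [3]. The Born term grows as a power of energy and is smooth by construction. The omitted terms alternate in sign, and such terms are the source of the dips in the competing models. In this paper we sum them, prove that the prediction holds in an explicit range of opacity, and show how it fails at large opacity.

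We first specify the amplitude. Let $q=\sqrt{|t|}$, $k=q/m$ and $r=mb$, where $1/m$ is the range of a gluon cloud. Equation (13) of Ref. [2] can be written as

$$\hat T(\hat s,t)=\frac{i\hat s}{2m^2}A(z,k),\qquad A(z,k)=\int_0^\infty r\,dr\,J_0(kr)\,P_z(r),\qquad P_z=1-e^{-zM_\nu(r)}. \tag{1}$$

The overlap of the two clouds, normalized to one at $r=0$, is

$$M_\nu(r)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\nu K_\nu(r),\qquad \nu=2\mu+1. \tag{2}$$

IKL use $m=1.67$ GeV and $\mu=\frac14$, for which the overlap is $M\equiv M_{3/2}=(1+r)e^{-r}$. We use these values unless stated otherwise. Quarks with momentum fractions $x,x'$ collide at $\hat s=xx's$. With the crossing-even phase of Ref. [2],

$$z=Z\,(xx')^\lambda e^{-i\phi},\qquad \phi=\pi\lambda/2,\qquad Z\propto s^\lambda . \tag{3}$$

Folding in the quark wave functions as in Refs. [4,5], and counting nine quark pairs, gives the pp amplitude

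$$T_{qq}(s,t)=\frac{9is}{2m^2}\int_0^1\!dx\int_0^1\!dx'\;xx'\,w(x,q)\,w(x',q)\,A(z,k), \tag{4}$$

$$w(x,q)=\frac{m_Nm_0^5}{8\pi\alpha^2}\int_0^\infty b\,db\,J_0(bq)\,[bK_1(\alpha b)]^2,\qquad \alpha^2=\frac{m_0^2}{4}+m_N^2x^2 . \tag{5}$$

Here $m_N$ is the nucleon mass, $m_0^2=12$ GeV$^2$, and $d\sigma/dt=4\pi|T|^2/s^2$. The structure factors are $\mathcal F(q,\delta)=\int_0^1x^{1+\delta}w\,dx$. The first-order term of Eq. (4) is the IKL amplitude, Eq. (32) of Ref. [2], with

$$Z=\frac{m^2\gamma_{gg}\,s^\lambda}{9\nu}. \tag{6}$$

The factor nine is absorbed in the pp coupling in Ref. [4]. It has to be taken out before the amplitude of one pair is exponentiated.

We need a precise notion of smoothness. A function $G(u)$ is completely monotone (CM) if $(-d/du)^nG\ge0$ for all $n\ge0$ and $u>0$. In impact parameter space the variable is always $u=r^2$, and in momentum space it is $|t|$. We use three standard facts [6].

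(a) Sums, products, exponentials and pointwise limits of CM functions are CM. So is $\int_u^\infty G\,du'$ when it converges.

(b) If $G>0$ and $-G'/G$ is CM, then $G$ is CM.

(c) $G$ is CM if and only if it is a positive superposition of exponentials (Bernstein's theorem). The superposition is unique, and a nonzero CM function is positive and log-convex.

We say that $G$ has density $g(v)$ if $G=\int_0^\infty e^{-r^2/4v}g(v)\,dv$. For integrable $G$,

$$\int_0^\infty r\,dr\,J_0(kr)\,G=\int_0^\infty 2v\,e^{-vk^2}g(v)\,dv, \tag{7}$$

and likewise with a measure in place of $g\,dv$. The transform of an integrable CM profile is therefore CM in $|t|$. We write $G_1\preceq G_2$ if $G_2-G_1$ is CM. This relation is preserved on multiplication by a CM function.

The overlap $M_\nu$ has density $g_\nu=v^{\nu-1}e^{-v}/\Gamma(\nu)$, so it is CM. Since $bK_1(\alpha b)=M_1(\alpha b)/\alpha$, it follows at once that $w(x,q)$ is CM in $|t|$.

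Let us now evaluate the multiple-scattering terms. Write the density of $M_\nu^n$ as $g_\nu\rho_n$, with $\rho_1=1$. For $n=2$ the two Gaussian widths combine as $1/v=1/v_1+1/v_2$. Substitute $v_1=v/\eta$, $v_2=v/(1-\eta)$, and then $\xi=v/[\eta(1-\eta)]-4v$. This gives

$$\rho_2(v)=\frac{2e^{-3v}}{\Gamma(\nu)}H_\nu(v),\qquad H_\nu(v)=\int_0^\infty(\xi+4v)^{\nu-1/2}\,\xi^{-1/2}e^{-\xi}\,d\xi . \tag{8}$$

If $\rho_2\le C$, then $M_\nu^2\preceq CM_\nu$. Multiplying by $M_\nu^{n-1}$, we obtain

$$0\le\rho_{n+1}\le C\rho_n . \tag{9}$$

The eikonal series for the density, and for $A$, thus converges absolutely at every $z$.

For $\nu=\frac32$ all the $\rho_n$ are elementary. The function $e^{-cr}$ has density $c\,e^{-c^2v}/\sqrt{\pi v}$, and $M^n=(1-\partial_c)^ne^{-cr}$ at $c=n$. Define polynomials $h_j(v)$ by $(1-\partial_c)^je^{-c^2v}=h_je^{-c^2v}$ at $c=n$. Leibniz' rule gives $h_0=1$, $h_{j+1}=(1+2nv)h_j-2jv\,h_{j-1}$, and

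$$\rho_n=n\,Q_n(v)\,e^{-(n^2-1)v},\qquad Q_n=\frac{h_n-h_{n-1}}{2v}\equiv\sum_{j=0}^{n-1}Q_{nj}v^j . \tag{10}$$

The first polynomials are $Q_1=1$ and

$$\begin{aligned}
Q_2&=1+8v,\qquad Q_3=1+18v+108v^2,\qquad Q_4=1+30v+384v^2+2048v^3,\\
Q_5&=1+44v+900v^2+10000v^3+50000v^4,\\
Q_6&=1+60v+1740v^2+30240v^3+311040v^4+1492992v^5,\\
Q_7&=1+78v+3000v^2+72520v^3+1152480v^4+11294304v^5+52706752v^6 .
\end{aligned}$$

The maximum of $\rho_2$ is $\frac{16}{3}e^{-5/8}<3$, so we may take $C=3$. Equation (7) then yields

$$A(z,k)=\frac{3z}{(1+k^2)^{5/2}}\sum_{n\ge1}\frac{(-z)^{n-1}}{(n-1)!}\,U_n(k), \tag{11}$$

$$U_n(k)=\Big(\frac{1+k^2}{n^2+k^2}\Big)^{5/2}\sum_{j=0}^{n-1}\frac{\Gamma(j+\frac52)}{\Gamma(\frac52)}\,\frac{Q_{nj}}{(n^2+k^2)^j}. \tag{12}$$

By Eq. (9), the modulus of term $n+1$ is at most $3|z|/(n+1)$ times that of term $n$. The pp amplitude to all orders is

$$T_{qq}=\frac{is\,\gamma_{gg}\,(se^{-i\pi/2})^\lambda}{(1+k^2)^{5/2}}\sum_{n\ge1}\frac{(-Ze^{-i\phi})^{n-1}}{(n-1)!}\,U_n(k)\,\mathcal F^2(q,n\lambda). \tag{13}$$

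As $k\to\infty$ every $U_n\to1$, so $A$ approaches its Born term times $e^{-z}$. Rescattering therefore does not die out at large $|t|$.

We now turn to the smoothness of the sum. Term-by-term estimates lose the cancellations in Eq. (11), so we work with the logarithm of the derivative of the profile. Assume

$$Z\le1.2,\qquad 0\le\lambda\le0.29, \tag{14}$$

and put $z=a-iy$. Then $0\le y\le a\le1.2$ and $y<0.528$. Since $dM/du=-\frac12e^{-r}$,

$$-\frac{d}{du}\frac{P_z}{z}=\frac12\,e^{-r-aM}\,[\cos yM+i\sin yM]. \tag{15}$$

We shall show that the real and imaginary parts of Eq. (15) are both CM.

The product formulas for the cosine and the sine give, for $|\theta|<\pi/2$,

$$-\ln\cos\theta=\sum_{j\ge1}c_j\theta^{2j},\qquad -\ln\frac{\sin\theta}{\theta}=\sum_{j\ge1}d_j\theta^{2j},\qquad 0<d_j<c_j .$$

The real and imaginary parts of Eq. (15) are therefore $\frac12e^{-r-W_c}$ and $\frac12yM\,e^{-r-W_s}$, where

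$$W_c=aM+\sum_jc_j(yM)^{2j},\qquad W_s=aM+\sum_jd_j(yM)^{2j}. \tag{16}$$

To control the even powers, we keep terms through $v^4$ in the Taylor series of $Q_2e^{12v}$, whose coefficients are all positive:

$$2Q_2e^{12v}-Q_4\ \ge\ 1+10v-48v^2-320v^3+6336v^4=(1+4v-40v^2)^2+2v+16v^2+4736v^4>0 .$$

By Eq. (10) this says $\rho_4\le4\rho_2$, that is, $M^4\preceq4M^2$. Iteration gives $M^{2j}\preceq4^{j-1}M^2$. Hence

$$W_s\preceq W_c\preceq W\equiv aM+LM^2,\qquad L=-\tfrac14\ln\cos2y . \tag{17}$$

Each of $e^{-r-W_c}$ and $e^{-r-W_s}$ is thus $e^{-r-W}$ times the exponential of a CM function. By fact (a), it is enough to prove that $e^{-r-W}$ is CM.

By fact (b), this follows if $1/(2r)+dW/du$ is CM. The first term has density $v^{-3/2}/(4\sqrt\pi)$, and the operator $d/du$ multiplies a density by $-1/(4v)$. The sum therefore has density

$$\frac{v^{-3/2}}{4\sqrt\pi}\,\big[1-af_1(v)-Lf_2(v)\big],\qquad f_1=2ve^{-v},\qquad f_2=4v(1+8v)e^{-4v}. \tag{18}$$

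It remains to check that $af_1+Lf_2\le1$. The functions $f_1$ and $f_2$ have single maxima, at $v=1$ and $v=(3+\sqrt{17})/16$ respectively. Consequently

$$f_1<0.696,\quad f_2<1.369\quad(v\le0.7);\qquad f_1<0.736,\quad f_2<1.124\quad(v\ge0.7).$$

Both $a$ and $L$ grow with $|z|$, so we may set $|z|=1.2$. Then $a>1$, $da/d\phi=-y$, and $dL/d\phi=\frac12a\tan2y\ge y$. Both resulting bounds on $af_1+Lf_2$ therefore increase with $\phi$, and the worst case is $\lambda=0.29$. There $a<1.078$ and $L<0.178$, and

$$0.696\,a+1.369\,L<0.995,\qquad 0.736\,a+1.124\,L<0.995 . \tag{19}$$

The density (18) is positive, as required. For real $z$ we have $L=0$, and since $\max f_1=2/e$ the argument works up to $z=e/2$.

Integrating Eq. (15) from $u$ to infinity shows that the real and imaginary parts of $P_z/z$ are CM. By Eq. (7), so are those of $A/z$. Equation (4) now reads

$$T_{qq}=is\,e^{-i\phi}(X+iY),\qquad X+iY=\frac{9Z}{2m^2}\iint dx\,dx'\,(xx')^{1+\lambda}\,w(x,q)\,w(x',q)\,\frac{A(z,k)}{z}. \tag{20}$$

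The weights are CM, so $X$ and $Y$ are CM, and so is $X^2+Y^2$.

The same argument bounds the amplitude. Since $y\le a$, comparison of power series gives $\mathrm{Re}[e^{i\theta}e^{iyM}]\preceq e^{aM}$ for every angle $\theta$. Multiply by the CM function $\frac12e^{-r-aM}$ and integrate over $u$. The result is $\mathrm{Re}[e^{i\theta}P_z/z]\preceq M$. After the transform and the folding, a suitable choice of $\theta$ shows that $|T_{qq}|$ does not exceed the modulus of its Born term. This proves our main result:

*Under condition (14), the pp cross section from the fully eikonalized q-q amplitude is a completely monotone function of $|t|$ on $0<|t|<\infty$. It is positive and strictly decreasing, its logarithmic slope decreases monotonically, and it never exceeds the Born cross section.*

Reference [2] does not quote $\gamma_{gg}$. The fit of Ref. [3] gives $\gamma_{gg}=0.019$ and $\lambda=0.221$ in GeV units, with the same $m$ and $\mu$. Equation (6) then gives $Z=0.267$ at 14 TeV, and condition (14) holds up to $\sqrt s\simeq400$ TeV.

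The corrections are nevertheless sizeable. At $|z|=0.267$, Eq. (11) reduces the q-q cross section to 0.73 of its Born value at $|t|=4$ GeV$^2$, and to 0.59 at 10 GeV$^2$. Four terms of the series suffice for these figures.

We next include $\omega$ exchange. In pp scattering it interferes destructively with the q-q term, and could produce a dip where the two are comparable. In the single-exchange form of Refs. [4,7], the two terms share a $t$-independent absorption factor $S_0$:

$$T=S_0\,s\,\big[-\Omega+ie^{-i\phi}(X+iY)\big],\qquad \Omega=\tilde\gamma\,\frac{\beta K_1(\beta\bar q)}{\bar q},\qquad \bar q=\sqrt{m_\omega^2+|t|}. \tag{21}$$

Here $\beta=3.075$ GeV$^{-1}$ and $m_\omega=0.801$ GeV, and we allow any $\tilde\gamma>0$. Then

$$\frac{|T|^2}{|S_0s|^2}=\big(\Omega^2+X^2-2\Omega X\sin\phi\big)+\big(Y^2+2\Omega Y\cos\phi\big). \tag{22}$$

The second bracket is nonincreasing. Write $\ell_G=-d\ln G/d|t|$. Minus one half of the derivative of the first bracket is

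$$\ell_\Omega\Omega^2+\ell_XX^2-(\ell_\Omega+\ell_X)\,\Omega X\sin\phi .$$

Since $\sin\phi<0.44<2\sqrt{18}/19$, this quadratic form is positive whenever $1/18\le\ell_\Omega/\ell_X\le18$. We verify this by bounding the slopes, in GeV units.

For $w$, Eqs. (7) and (8) with $\nu=1$ give $w\propto\int_0^\infty vH_1(v)\,e^{-v(4+q^2/\alpha^2)}dv$. We have $0\le vH_1'/H_1\le\frac12$, so an integration by parts shows

$$2\le(4\alpha^2+|t|)\,\ell_w\le\tfrac52,\qquad\text{where}\quad 12\le4\alpha^2<15.6 .$$

For $\mathrm{Re}(A/z)$, the slope is nonnegative, and by log-convexity it is largest at $t=0$. There it equals $\langle r^2\rangle/4m^2$, with the average weighted by

$$\mathrm{Re}\frac{P_z}{z}=\int_0^Me^{-a\eta}\cos y\eta\;d\eta .$$

This weight lies between $M/2$ and $M$, because the integrand decreases on $[0,1]$ and $\cos(0.528)\,(1-e^{-1.2})/1.2>\frac12$. The slope is therefore at most twice the Born value $5/(2m^2)$.

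Slopes add in a product, and the slope of a positive superposition lies between the extreme slopes of its components. Also $\ell_\Omega=\beta K_2(\beta\bar q)/[2\bar qK_1(\beta\bar q)]$, and $1<K_2(\theta)/K_1(\theta)<1+2/\theta$. Thus

$$\frac{4}{15.6+|t|}\le\ell_X\le\frac5{12}+\frac5{m^2}<2.21,\qquad \frac{\beta}{2\bar q}<\ell_\Omega<\frac{\beta}{2\bar q}+\frac1{\bar q^2}. \tag{23}$$

For $|t|\le100$ we have $0.801\le\bar q<10.04$, and hence $\ell_X/\ell_\Omega<15$. In the other direction,

$$\frac{\ell_\Omega}{\ell_X}<\frac14\Big(\frac{\beta}{2\bar q}+\frac1{\bar q^2}\Big)(\bar q^2+15).$$

The right-hand side is convex in $\bar q$ and is below 14 at both ends of the interval. We conclude:

*Under condition (14), the pp cross section from Eq. (21) is strictly decreasing on $0\le|t|\le100$ GeV$^2$, whatever the strength of the $\omega$ exchange.*

Complete monotonicity is not special to $\mu=\frac14$. Take any $\mu>0$ and set $p=2\mu+\frac12$. In Eq. (8) use $\theta^pe^{-3\theta/4}\le(4p/3e)^p$ with $\theta=\xi+4v$. Use also $\Gamma(p+\frac12)\ge\sqrt\pi\,(p/e)^p$, which holds because the two sides agree as $p\to0$ and $(\ln\Gamma)'(p+\frac12)>\ln p$. We find $\rho_2\le C=4(4/3)^p$.

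The density of $P_z/z$ is $g_\nu\Phi$, where $\Phi=\sum_{n\ge1}(-z)^{n-1}\rho_n/n!$. If

$$Z\le\tfrac15\,(9/16)^\mu, \tag{24}$$

then $C|z|<0.924$, and Eq. (9) gives

$$|\Phi-1|\le\frac{e^{0.924}-1}{0.924}-1<\frac1{\sqrt2}.$$

Hence $|\arg\Phi|<\pi/4$, and the real and imaginary parts of $e^{i\pi/4}P_z/z$ are CM. The folding proceeds as before. *For every $\mu>0$ and every $\lambda\ge0$, the cross section from Eq. (4) is CM under condition (24).*

We now show that the restriction on the opacity cannot be removed. Consider first the purely absorptive amplitude, with $\mu=\frac14$ and real $z=m^2\sigma_{gg}/12\pi$, where $\sigma_{gg}$ is the Born q-q cross section. At $k^2=5$, Eq. (12) gives

$$U_1,\dots,U_7=1,\ \ 1.1693,\ \ 1.0865,\ \ 0.9119,\ \ 0.7400,\ \ 0.5978,\ \ 0.4863 .$$

For $z=2$, the first seven terms of the sum in Eq. (11) add up to

$$1-2.3386+2.1730-1.2158+0.4933-0.1594+0.0432<-0.004 . \tag{25}$$

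The remaining terms alternate, start with a negative one, and decrease in modulus since $6/(n+1)<1$. So $A(2,\sqrt5)<0$, whereas $A(z,0)>0$ for all $z>0$.

A sign change, once present, persists at all larger opacities. For $0<z'<z$ the binomial series gives

$$P_{z'}=1-(1-P_z)^{z'/z}=\sum_{n\ge1}e_nP_z^n,\qquad e_n>0 . \tag{26}$$

If $A(z,k)\ge0$ for all $k$, then each $P_z^n$ has a nonnegative transform by the convolution theorem, and so $A(z',k)\ge0$ for all $k$. Together with the positivity already proved up to $z=e/2$, this gives:

*There is a single critical opacity $z_*$, with $e/2\le z_*<2$, such that the purely absorptive q-q amplitude changes sign if and only if $z>z_*$.* The critical $\sigma_{gg}$ lies between 7.1 and 10.6 mb.

For the hard pomeron, the alternative mechanism of Refs. [4,5], the threshold can be found exactly. The eikonal is $zK_0(r)$, again with $z$ real, and $K_0$ has density $e^{-v}/2v$. Now

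$$-\frac{dP_z}{du}=\frac z2\,M_1(r)\,G,\qquad G=\frac{e^{-zK_0}}{u},$$

and $-G'/G$ has density $(1-\frac12ze^{-v})/4v^2$. By facts (a) and (b), the amplitude is CM for $z\le2$.

Suppose instead that $z>2$ and $A\ge0$. Fourier inversion gives $1-P_z(r)=\int_0^\infty k\,dk\,A\,[1-J_0(kr)]$, and by Fatou's lemma this is at least a positive constant times $r^2$ for small $r$. But $1-P_z=e^{-zK_0}=O(r^z)$, a contradiction. *For the hard pomeron the critical opacity is exactly 2.*

Returning to the low-x gluons, one might hope that the crossing phase and the average over $x,x'$ wash out the dips. They do not at large $Z$. Take $0<\lambda<1$, and define $R$ by $ZM(R)=1$, so that $R\sim\lambda\ln s$. Integrate Eq. (1) by parts and change variable to $\eta=ZM(r)$. With $\zeta=z/Z$,

$$A=\frac1k\int_0^Zd\eta\;\zeta e^{-\zeta\eta}\;rJ_1(kr). \tag{27}$$

At fixed $\eta$ we have $r-R\to-\ln\eta$ as $Z\to\infty$. Uniformly for $k$ in a compact subinterval of $(0,\infty)$, therefore,

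$$R^{-1/2}\,rJ_1(kr)-\sqrt{\frac{2}{\pi k}}\cos\Big(kR-k\ln\eta-\frac{3\pi}4\Big)\to0 .$$

Since $-M'/M\ge\frac12$ for $r\ge1$, we have $r\le R+2|\ln\eta|$ when $R\ge1$. Thus $R^{-1/2}|rJ_1(kr)|$ is bounded by a constant times $1+|\ln\eta|$. This bound is integrable over $\eta,x,x'$ with the weights of Eqs. (4) and (27), so dominated convergence applies. Using $\int_0^\infty\eta^{\mp ik}\zeta e^{-\zeta\eta}d\eta=\Gamma(1\mp ik)\,\zeta^{\pm ik}$, we obtain

$$T_{qq}=\frac{9is}{2m^2}\sqrt{\frac{R}{2\pi k^3}}\,\Big[e^{\phi k}Ne^{ikR}+e^{-\phi k}N^*e^{-ikR}+o(1)\Big], \tag{28}$$

where $N=e^{-3\pi i/4}\,\Gamma(1-ik)\,\mathcal F^2(q,i\lambda k)$. The corresponding cross section is

$$\frac{d\sigma}{dt}=\frac{81\,R\,|N|^2}{m^4k^3}\,\Big[\cosh\pi\lambda k+\cos(2kR+2\arg N)\Big]+o(R). \tag{29}$$

The function $N$ is analytic for real $k$ and nonzero at $k=0$, so any zeros it has are isolated. Hence:

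*At asymptotic energy, the q-q contribution to pp $d\sigma/dt$ at fixed $t$ is of order $\ln s$, in place of the Born growth $s^{2\lambda}$. It oscillates in $q$ with period $\pi m/R$ and peak-to-dip ratio $\coth^2(\pi\lambda q/2m)$.* For $\lambda=0.29$ this ratio is about 4 at $|t|=4$ GeV$^2$ and about 2 at 10 GeV$^2$.

The closest earlier calculation is that of IKL for the hard pomeron [5]. They expanded the eikonal, attached a structure factor to each order as in Eq. (13), and found numerically that multiple exchange lowers $d\sigma/dt$ at 14 TeV. Further numerical work on the model appears in Kašpar's thesis [8]. We are not aware of an earlier proof of monotonicity for the unitarized amplitude, or of a rigorous location of the threshold.

Desgrolard et al. found secondary structures in all the eikonalized Regge models they examined, unless a large-$|t|$ term was added [9]. Ávila and Menon suggested that an eikonal which is positive in momentum space leads to multiple dips [10]. The present eikonal is positive in momentum space and gives no dip at all for real $z\le e/2$, so the strength of the eikonal matters as well as its sign. Its shape matters too. For a Gaussian, double scattering eventually overtakes single scattering however weak the coupling, and no bound like Eq. (9) exists. Li has recently observed numerically that some stretched-exponential opacities give no zero at the ISR value of the elastic fraction [11]. Our results establish such a regime analytically for the IKL profiles.

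Several of our tools are borrowed. The link between complete monotonicity and radial Fourier positivity is due to Schoenberg [12], and fact (b) is the usual criterion for infinite divisibility [6]. Equation (9) is a simple form of Kesten's bound for convolution powers [13], and the coefficients in Eq. (26) form the Sibuya distribution [14]. Equation (28) is an instance of the familiar interference of two edge waves [15], here from an expanding black disk [16].

We note the limits of the analysis. It retains two assumptions of the model: one quark from each proton takes part in the hard collision, and absorption by the outer clouds is a $t$-independent factor. It omits the diffraction amplitude, which governs small $|t|$, and the multiple $\omega$ exchanges introduced in later versions of the model [3]. With the crossing phase included, we have shown that the first dip appears at a finite $Z>1.2$, but we have not located it.

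Finally, the main result gives a test that does not depend on the fitted coupling, provided condition (14) holds. For equally spaced values $t_1,t_2,t_3$, the q-q cross section $\Sigma=d\sigma/dt$ obeys $\Sigma(t_2)^2\le\Sigma(t_1)\Sigma(t_3)$. A shoulder or a dip measured at the LHC in a range dominated by the q-q term could therefore not be explained by q-q rescattering at these opacities, and would count against the low-x gluon mechanism in this form.
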